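\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\eps}{\varepsilon}

\title[The Jacobian equation with positive data]{Failure of Local Sobolev Solvability for the Jacobian Equation with Positive Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
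We prove that for all \(n\ge2\) and \(1<p<\infty\), a generic \(f\in L^p\) with \(f\ge1\) is not the Jacobian of a \(W^{1,np}\) map on any open set.
Likewise, a generic nonnegative \(f\in L\log L\) is nowhere the Jacobian of a \(W^{1,n}\) map, so M\"uller's higher integrability theorem has no converse.
No boundary condition is imposed.
The proof combines a lower bound for the oscillation of the gradient near a concentrated mass with an orthogonality argument across scales.
\end{abstract}

\maketitle

\section{Introduction}

We study the local solvability of the prescribed Jacobian equation
\begin{equation}
 \det Du=f,\qquad u:U\subset\R^n\longrightarrow\R^n,
 \label{eq:main}
\end{equation}
when the right-hand side is positive.
The equation is understood almost everywhere.
If \(u\in W^{1,np}\) with \(p>1\), then \(f\in L^p\).
If \(u\in W^{1,n}\) and \(f\ge0\), then \(f\) is locally in \(L\log L\), by a theorem of M\"uller \cite{Muller}.
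We show that these necessary conditions are not sufficient.
Throughout the paper, \(n\ge2\) and \(\Omega\subset\R^n\) is a nonempty bounded open set.

\begin{theorem}\label{thm:one}
Let \(1\le p<\infty\) and \(np>2\).
Let \(X\) be the complete metric space of functions \(f\ge1\) in \(L^p(\Omega)\) if \(p>1\), and in \(L\log L(\Omega)\) if \(p=1\).
Then for every \(f\) in a dense \(G_\delta\) subset of \(X\), equation \eqref{eq:main} has no solution \(u\in W^{1,np}_{\rm loc}(U;\R^n)\) in any nonempty open set \(U\subset\Omega\).
\end{theorem}

If \(f\) is allowed to approach zero, the result extends to \(W^{1,2}\) maps of the plane.
It also survives a logarithmic gain in the integrability of the data.

\begin{theorem}\label{thm:two}
Let \(1\le p<\infty\) and \(0\le a<p\).
Let \(X\) be the complete metric space of functions \(f\ge0\) in
\[
 L^p(\log L)^a(\Omega)\quad\text{if }p>1,
 \qquad
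 L\log L(\log\log L)^a(\Omega)\quad\text{if }p=1.
\]
Then every \(f\) in a dense \(G_\delta\) subset of \(X\) is positive almost everywhere, and \eqref{eq:main} has no solution \(u\in W^{1,np}_{\rm loc}(U;\R^n)\) in any nonempty open set \(U\subset\Omega\).
\end{theorem}

For positive H\"older data, Dacorogna--Moser \cite{DM} solved \eqref{eq:main} with a gain of one derivative, and Rivi\`ere--Ye \cite{RY} treated rougher data.
If \(f\) is positive and continuous, Caffarelli's estimates for the Monge--Amp\`ere equation \cite{Caffarelli} give local solutions in \(W^{1,q}\) for every finite \(q\).
Burago--Kleiner \cite{BK} and McMullen \cite{McMullen} showed that bi-Lipschitz solutions need not exist.

The problem for \(L^p\) data goes back to Coifman--Lions--Meyer--Semmes \cite{CLMS}.
They proved that the Jacobian maps \(\dot W^{1,n}(\R^n)\) into the Hardy space \(\mathcal H^1\), and they asked whether it is onto.
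Iwaniec \cite{Iwaniec} conjectured that it has a continuous right inverse, both in this case and as a map from \(\dot W^{1,np}\) to \(L^p\).
Lindberg \cite{Lindberg} proved non-surjectivity for the inhomogeneous Sobolev spaces.
Hyt\"onen \cite{Hytonen} proved that the closed linear span of the Jacobians is all of \(L^p\).

Two earlier papers are closest to our results.
Guerra--Koch--Lindberg \cite{GKL} considered data in \(L^p\) or \(L\log L\) that are bounded away from zero.
They proved that generically there is no \(W^{1,np}\) solution equal to the identity on the boundary, and their argument uses this boundary condition.
Very recently, Suragan \cite{Suragan} answered the question of \cite{CLMS} in the negative and disproved Iwaniec's conjecture.
He also proved generic failure of local solvability in \(\mathcal H^1\) and in \(L^p\).
The nonnegative functions are nowhere dense in \(L^p\), so generic failure in \(L^p\) does not decide the problem for them.
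This is the case of orientation-preserving maps, which arises in elasticity and in the theory of mappings of finite distortion.
Theorems \ref{thm:one} and \ref{thm:two} show that local solvability fails there as well, with no boundary condition.
They leave open one case, namely \(n=2\), \(p=1\) with data bounded away from zero.
We make no claim about exponents below \(np\).

There are two difficulties.
First, when \(f\ge1\) the linearized operator \(w\mapsto\langle\operatorname{cof}Du,Dw\rangle\) never loses rank, so the obstruction cannot come from the zero set of \(f\).
Second, the equation is underdetermined and nothing is prescribed on the boundary.
A solution may therefore adapt its stretching directions to the data at every point and every scale, and it need not be injective.

We outline the argument.
Consider a constant density \(h\) on a unit cube, together with a small extra mass \(\mu\) concentrated near the center.
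The image of this mass is a hole in the image of the background.
Suppose that the hole has diameter at most \(K\mu^{1/n}\), where \(K\ge1\).
Then the preimage of a comparable ball has measure at most \(CK^n\mu/h\).
On this set the gradient must deviate from its mean \(A\), and we obtain
\[
 \int\abs{Du-A}^2\ge cK^{-n}\abs A^2\,\frac\mu h .
\]
This is Proposition \ref{prop:hole}.
The factor \(\mu/h\) is relative, and it does not become small with the background.

We then move the background into concentrated masses, a little at a time and on widely separated scales, until its density has dropped from \(1\) to \(e^{-T}\).
The ratios \(\mu/h\) add up to about \(T\).
The corresponding oscillations of \(Du\) are orthogonal, while \(\abs A\) cannot decrease on average.
Hence a solution of bounded energy needs \(K\) to be large.
We choose the heights of the masses so that a large \(K\) is itself too expensive in \(L^{np}\), while the norm of the data stays bounded as \(T\to\infty\).
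Accumulating a definite stretching over many scales is the strategy of \cite{BK,McMullen}.
The final passage to generic data uses Baire's theorem, as in \cite{GKL}.

Section \ref{sec:hole} proves the estimate for a single concentrated mass.
Section \ref{sec:data} constructs the data and bounds the energy of every solution from below.
Section \ref{sec:completion} deduces the two theorems.

\section{From a concentrated mass to an oscillation of the gradient}
\label{sec:hole}

We write \(I=(-\frac12,\frac12)^n\) and \(I_t=tI\).
Matrices carry the Frobenius norm, and \(\osc_Ev\) denotes the diameter of \(v(E)\).
For an integer \(k\ge2\), let \(\E^k\) be the operator that averages a function over each of the \(2^{kn}\) congruent subcubes of \(I\) of side \(2^{-k}\).
In this section \(C\) depends only on \(n\).

We use three standard facts.
The first is the weak continuity of the Jacobian \cite{Ball}: if \(v_m\rightharpoonup v\) in \(W^{1,n}_{\rm loc}\), then \(\det Dv_m\to\det Dv\) in the sense of distributions.
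The other two are recorded next.

\begin{lemma}\label{lem:osc}
Let \(v\in W^{1,n}(U;\R^n)\) and \(\det Dv>0\) almost everywhere.
Then \(v\) has a continuous representative.
If \(Q_r\subset Q_R\subset U\) are concentric cubes with sides \(r\) and \(R\ge4nr\), then
\begin{equation}
 (\osc_{Q_r}v)^n\le\frac C{\log(R/r)}\int_{Q_R}\abs{Dv}^n.
 \label{eq:osc}
\end{equation}
\end{lemma}

\begin{proof}
By the theorem of Vodop'yanov--Gol'dshtein \cite{VG}, the map \(v\) is continuous and each component satisfies the maximum and minimum principles on balls; see also \cite[Chapter~7]{IM}.
Together with the Sobolev inequality on spheres, this gives
\[
 (\osc_{Q_r}v)^n\le C(\osc_{\partial B_t}v)^n\le Ct\int_{\partial B_t}\abs{Dv}^n
\]
for almost every \(t\in(\sqrt n\,r/2,R/2)\), where \(B_t\) is concentric with the cubes.
Divide by \(t\) and integrate.
\end{proof}

\begin{lemma}\label{lem:degree}
Let \(v\in W^{1,n}(I;\R^n)\) be continuous, and let \(B\) be an open ball with center \(y_0\) that is disjoint from \(v(\partial I_{1/2})\).
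Then
\[
 \int_{I_{1/2}}\psi(v)\det Dv\,dx=\deg(v,I_{1/2},y_0)\int_B\psi\,dy
 \qquad\text{for all }\psi\in C_c(B).
\]
\end{lemma}

\begin{proof}
The formula is classical for smooth maps.
The mollifications of \(v\) converge to \(v\) uniformly on \(\overline{I_{1/2}}\) and in \(W^{1,n}(I_{1/2})\), so both sides pass to the limit.
\end{proof}

The goal of this section is the following estimate.
It involves only the averages of \(Dv\) and \(\det Dv\) at scale \(2^{-k}\).
This will allow the data to have further structure at smaller scales.

\begin{proposition}\label{prop:hole}
Let \(L\ge1\) and \(0<h_*\le1\).
There is \(\eps=\eps(n,L,h_*)\in(0,1)\) with the following property.
Let \(0<\mu\le\eps\), let \(\ell\le\eps\) be a power of \(2\), and let \(k\ge k_0(n,L,h_*,\mu,\ell)\).
Suppose that \(h\in[h_*,1]\) and that \(v\in W^{1,n}(I;\R^n)\) satisfies
\begin{equation}
 \det Dv>0\ \text{a.e.},\qquad
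 \int_I\abs{Dv}^n\le L,\qquad
 \E^k(\det Dv)=h+\mu\ell^{-n}\mathbf 1_{I_\ell}.
 \label{eq:hole-hyp}
\end{equation}
Put
\[
 A=\int_IDv,\qquad
 V=\int_I\abs{\E^kDv-A}^2,\qquad
 Z=1+\frac{(\osc_{I_\ell}v)^n}{\mu}.
\]
If \(V\le\eps\), then \(\det A\ge h/2\) and
\begin{equation}
 \abs A^2\le C\,\frac h\mu\,ZV.
 \label{eq:hole}
\end{equation}
\end{proposition}

It is essential that the constant in \eqref{eq:hole} does not depend on \(L\) or \(h_*\).
We first show by compactness that \(v\) has degree one near the center of the cube.
We then test the equation with functions of \(v\).

\subsection{The local degree}

\begin{lemma}\label{lem:affine}
There is \(\eps_0=\eps_0(n,L,h_*)\in(0,1)\) such that, if \eqref{eq:hole-hyp} holds with \(h\in[h_*,1]\) and \(\mu,\,2^{-k},\,V\le\eps_0\), then
\[
 \det A\ge\frac h2,\qquad
 \abs{v-v(0)}\ge\eps_0\ \text{ on }\partial I_{1/2},\qquad
 \deg(v,I_{1/2},v(0))=1.
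\]
\end{lemma}

\begin{proof}
Suppose that the statement fails for \(\eps_0=1/m\), for every \(m\ge2\).
Denote the counterexamples by \(v_m,A_m,h_m,k_m\), and normalize \(v_m(0)=0\).
By Lemma \ref{lem:osc}, the maps \(v_m\) are equicontinuous on compact subsets of \(I\).
Along a subsequence, \(v_m\to v\) locally uniformly and weakly in \(W^{1,n}_{\rm loc}(I)\), while \(A_m\to A\) and \(h_m\to h\ge h_*\).

Let \(\zeta\in C_c^\infty(I)\).
For any integrable \(F\),
\[
 \abs{\int_I\zeta\,(F-\E^kF)}
 =\abs{\int_I(\zeta-\E^k\zeta)\,F}
 \le C2^{-k}\Lip(\zeta)\norm F_{L^1}.
\]
We apply this to \(F=Dv_m\) and to \(F=\det Dv_m\).
Since \(\E^{k_m}Dv_m\to A\) in \(L^2\) and \(\E^{k_m}(\det Dv_m)\to h\) in \(L^1\), we find that \(Dv_m\to A\) and \(\det Dv_m\to h\) in the sense of distributions.
Thus \(v(x)=Ax\), and weak continuity gives \(\det A=h>0\).
As \(v_m\to v\) uniformly on \(\overline{I_{1/2}}\), all three conclusions hold for large \(m\).
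This is a contradiction.
\end{proof}

\subsection{The oscillation estimate}

\begin{proof}[Proof of Proposition \ref{prop:hole}]
Normalize \(v(0)=0\) and set
\[
 r=\mu^{1/n}+\osc_{I_\ell}v,
 \qquad\text{so that}\qquad
 \mu\le r^n\le C\mu Z.
\]
By \eqref{eq:osc}, \((\osc_{I_\ell}v)^n\le CL/\log(1/\ell)\).
We can therefore choose \(\eps\le\min\{\eps_0,1/(4n)\}\) so small that \(4r\le\eps_0\).
We take \(k\) so large that \(2^{-k}\le\ell/2\).
Then \(I_\ell\) and \(I_{1/2}\) are unions of cubes of the grid, and Lemma \ref{lem:affine} applies.
In particular \(\det A\ge h/2\), the ball \(B_{4r}=B_{4r}(0)\) is disjoint from \(v(\partial I_{1/2})\), and the degree on this ball is one.

Put \(\bar v=\E^kv\).
Then \(\abs{\bar v}\le r\) on \(I_\ell\).
For large \(k\), \eqref{eq:osc} gives
\[
 \abs{v-\bar v}\le\omega:=C(L/k)^{1/n}\quad\text{on }I_{1/2}.
\]
Since \(\bar v\) is constant on the cubes of the grid, every Lipschitz function \(\psi\) and every integrable \(F\) satisfy
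\begin{equation}
 \abs{\int_{I_{1/2}}\psi(v)F-\int_{I_{1/2}}\psi(\bar v)\,\E^kF}
 \le\omega\Lip(\psi)\norm F_{L^1}.
 \label{eq:freeze}
\end{equation}
Take \(F=\det Dv\), whose integral is \(h+\mu\le2\), and use Lemma \ref{lem:degree}.
For every Lipschitz \(\psi\) with compact support in \(B_{4r}\) and \(\psi=1\) on \(\overline{B_r}\), we obtain
\begin{equation}
 \abs{h\int_{I_{1/2}}\psi(\bar v)\,dx+\mu-\int_{\R^n}\psi\,dy}\le2\omega\Lip(\psi).
 \label{eq:balance}
\end{equation}

Let \(\lambda\) be the largest singular value of \(A\), and choose unit vectors \(e,e'\) with \(Ae=\lambda e'\).
Note that
\[
 \abs A\le\sqrt n\,\lambda,\qquad \lambda\ge(\det A)^{1/n}\ge h_*/2.
\]
Fix \(\chi\in C_c^\infty(B_2)\) with \(0\le\chi\le1\) and \(\chi=1\) on \(B_1\), and define
\[
 \varphi(y)=(e'\cdot y)\,\chi(y/r),\qquad
 S=\{x\in I_{1/2}:\abs{\bar v(x)}<2r\}.
\]
Then \(\abs{D\varphi}\le C\) and \(\abs{D^2\varphi}\le C/r\), and \(D\varphi(\bar v)\) vanishes on \(I_{1/2}\setminus S\).

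We use \eqref{eq:balance} twice.
The choice \(\psi(y)=\chi(y/2r)\) gives
\begin{equation}
 h\abs S\le Cr^n+C\omega/r.
 \label{eq:preimage}
\end{equation}
The function \(\psi=\partial_{e'}\varphi\) equals one on \(\overline{B_r}\) and has integral zero.
It gives
\begin{equation}
 h\abs{\int_{I_{1/2}}\partial_{e'}\varphi(\bar v)}\ge\mu-C\omega/r.
 \label{eq:defect}
\end{equation}

On the other hand, \(\varphi\circ v\) vanishes near \(\partial I_{1/2}\).
Hence
\[
 \int_{I_{1/2}}D\varphi(v)\cdot Dv\,e=\int_{I_{1/2}}\partial_e(\varphi\circ v)=0.
\]
By \eqref{eq:freeze}, the integral of \(D\varphi(\bar v)\cdot(\E^kDv)e\) over \(I_{1/2}\) is at most \(CL\omega/r\) in absolute value.
Since \(\lambda\,\partial_{e'}\varphi=D\varphi\cdot Ae\), the Cauchy--Schwarz inequality yields
\begin{equation}
 \begin{aligned}
 \lambda\abs{\int_{I_{1/2}}\partial_{e'}\varphi(\bar v)}
 &\le\abs{\int_SD\varphi(\bar v)\cdot(A-\E^kDv)e}+\frac{CL\omega}r\\
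 &\le C\abs S^{1/2}V^{1/2}+\frac{CL\omega}r.
 \end{aligned}
 \label{eq:transport}
\end{equation}

Finally, \(r\ge\mu^{1/n}\ge\mu\).
We may thus choose \(k_0\) so that, for \(k\ge k_0\), each error term in \eqref{eq:preimage}--\eqref{eq:transport} is at most \(h_*\mu/8\).
This quantity is bounded by \(r^n\), by \(\mu/8\), and by \(\lambda\mu/(4h)\).
The three inequalities now give
\[
 \frac{\lambda\mu}{2h}\le C\Big(\frac{r^n}h\Big)^{1/2}V^{1/2}.
\]
Squaring and using \(r^n\le C\mu Z\) proves \eqref{eq:hole}.
\end{proof}

\section{The data and the energy of their solutions}
\label{sec:data}

Fix \(1\le p<\infty\) and \(a\ge0\), and put \(q=np\ge2\).
From now on \(C\) and \(c\) depend only on \(n,p,a\).
To treat all cases together, define
\[
 \theta(t)=\begin{cases}t^{p-1},&p>1,\\ \log(e+t),&p=1,\end{cases}
 \qquad
 \Theta(t)=\theta(t)\log^a\big(e+\theta(t)\big),
 \qquad
 \Phi(t)=t\,\Theta(t).
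\]
The functions \(\theta\) and \(\Theta\) are increasing, and they satisfy \(\theta(2t)\le C\theta(t)\) and \(\Theta(2t)\le C\Theta(t)\).
Hence \(\Phi\) is comparable to the doubling Young function \(\int_0^t\Theta\).
The Orlicz space \(L^\Phi(\Omega)\) is the space in Theorem \ref{thm:two}, and for \(a=0\) it is the space in Theorem \ref{thm:one}.
A sequence \(f_m\) tends to zero in this space if and only if \(\int_\Omega\Phi(\abs{f_m})\to0\).

\begin{proposition}\label{prop:block}
There are constants \(\Lambda_0,C_0\ge1\), depending only on \(n\) and \(p\), with the following property.
Suppose that \(\Lambda\ge\Lambda_0\), \(B>0\), and
\begin{equation}
 1\le M\le\Lambda^{3/2},\qquad
 T>C_0\Big(1+\frac MB\Big)^{1/p}M^{2/q}.
 \label{eq:parameters}
\end{equation}
Then there is a step function \(g\) on \(I\) such that
\begin{equation}
 g\ge e^{-T},\qquad \int_Ig=1,\qquad
 \int_I\Phi(g)\le C\Lambda\log^a(e+\Lambda)+CB\log^a(e+Be^T),
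 \label{eq:block-norm}
\end{equation}
and every \(u\in W^{1,q}(I;\R^n)\) with \(\det Du=g\) satisfies
\begin{equation}
 \int_I\abs{Du}^q>M.
 \label{eq:block-energy}
\end{equation}
\end{proposition}

\subsection{Construction of the data}

We fix the constants in the following order.
First let
\begin{equation}
 \beta=(8^qM)^{-1/(q-1)},\qquad L=\frac{3M}\beta,\qquad h_*=e^{-T}.
 \label{eq:beta}
\end{equation}
Thus \(\beta\le1/8\) and \(\beta^{1-1/q}M^{1/q}=1/8\).
Let \(\eps=\eps(n,L,h_*)\) be given by Proposition \ref{prop:hole}, and put \(N_0=3M/(\beta\eps)\).
Next choose an integer \(N\) with
\begin{equation}
 N\ge4T(N_0+1),\qquad w:=e^{T/N}-1\le\eps^n.
 \label{eq:N}
\end{equation}
Since \(N\ge T\), we have \(T/N\le w\le2T/N\).

The background densities and the masses removed from them are
\[
 h_j=e^{-jT/N}\quad(0\le j\le N),\qquad
 \mu_j=h_{j-1}-h_j=wh_j\quad(1\le j\le N).
\]
The mass \(\mu_j\) will be placed on a cube of relative side \(\ell_j\), where it has height \(H_j=\mu_j\ell_j^{-n}\).
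Let \(\ell_j\) be the largest power of \(2\) for which \(\theta(H_j)\ge\Lambda+B/(Th_j)\).
By the doubling property,
\begin{equation}
 \Lambda+\frac B{Th_j}\le\theta(H_j)\le C\Big(\Lambda+\frac B{Th_j}\Big).
 \label{eq:heights}
\end{equation}
For large \(\Lambda_0\) we have \(H_j\ge1\), and therefore \(\ell_j^n\le\mu_j\le w\le\eps^n\).
The lower bound in \eqref{eq:heights} also gives
\begin{equation}
 \mu_j\theta(H_j)\ge\frac{wB}T\ge\frac BN.
 \label{eq:equal-shares}
\end{equation}

The diameter of the image of each mass will be controlled by the energy on a concentric cube of relative side \(\rho_j\).
If \(p>1\), set \(\rho_j=\ell_j\).
If \(p=1\), let \(\rho_j\) be the largest power of \(2\) not exceeding \(\ell_jH_j^{1/(2n)}\).
In the latter case, for large \(\Lambda_0\),
\begin{equation}
 \rho_j\ge4n\ell_j,\qquad \log(\rho_j/\ell_j)\ge c\,\theta(H_j).
 \label{eq:annulus}
\end{equation}
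These cubes have small total measure.
Indeed, \(\rho_j^n\le\mu_j\Lambda^{-1/(p-1)}\) if \(p>1\), and \(\rho_j^n\le\mu_j(e^\Lambda-e)^{-1/2}\) if \(p=1\).
In both cases \(\rho_j^n\le\mu_j\Lambda^{-2/(q-1)}\) for large \(\Lambda_0\).
Since \(\sum_j\mu_j\le1\) and \(M\le\Lambda^{3/2}\), a further increase of \(\Lambda_0\) gives
\begin{equation}
 \sum_{j=1}^N\rho_j^n\le\Lambda^{-2/(q-1)}\le\frac\beta3.
 \label{eq:small-cubes}
\end{equation}

Last, choose one integer \(k\) such that \(2^{-k}\le\ell_j/2\) and \(k\ge k_0(n,L,h_*,\mu_j,\ell_j)\) for all \(j\).
For \(1\le j\le N+1\), let \(\D_j\) be the partition of \(I\) into congruent cubes of side \(s_j=2^{-k(j-1)}\).
For \(Q\in\D_j\) with \(j\le N\), let \(Q'\subset P_Q\subset Q\) be the concentric cubes of sides \(\ell_js_j\) and \(\rho_js_j\).
Up to null sets, both are unions of cubes of \(\D_{j+1}\).
Define
\[
 g_j=H_j\sum_{Q\in\D_j}\mathbf 1_{Q'},\qquad
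 g=h_N+\sum_{j=1}^Ng_j.
\]
The function \(g_j\) has mean \(\mu_j\) on each cube of \(\D_i\) when \(i\le j\).
In particular \(\int_Ig=1\), and \(g\ge h_N=e^{-T}\).

\subsection{The norm of the data}

\begin{lemma}\label{lem:norm}
The function \(g\) satisfies \eqref{eq:block-norm}.
\end{lemma}

\begin{proof}
The function \(g_j\) is \(s_j\)-periodic in each variable and constant on the cubes of \(\D_{j+1}\).
Thus \(g_1,\dots,g_N\) depend on disjoint blocks of binary digits of the coordinates, and they are independent random variables on \(I\).
Using \(\Theta(s+t)\le C\Theta(s)+C\Theta(t)\), we get
\[
 \int_Ig_j\Theta(g)
 \le C\mu_j\Theta(H_j)+C\mu_j\int_I\Theta(g-g_j)
 \le C\mu_j\Theta(H_j)+C\mu_j\int_I\Theta(g).
\]
Summing over \(j\) and adding the term \(h_N\int_I\Theta(g)\) gives
\[
 \int_I\Phi(g)\le C\sum_j\mu_j\Theta(H_j)+C\int_I\Theta(g).
\]
For every \(\delta>0\) we have \(\Theta(g)\le\delta\Phi(g)+\Theta(1/\delta)\).
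Hence the last integral can be absorbed, at the cost of an additive constant.

By \eqref{eq:heights} and \(B/(Th_j)\le Be^T\),
\[
 \Theta(H_j)\le C\Lambda\log^a(e+\Lambda)+C\frac B{Th_j}\log^a(e+Be^T).
\]
The lemma follows, because \(\sum_j\mu_j\le1\) and \(\sum_j\mu_j/h_j=Nw\le2T\).
\end{proof}

\subsection{A lower bound for the energy}

Assume, contrary to \eqref{eq:block-energy}, that
\begin{equation}
 u\in W^{1,q}(I;\R^n),\qquad \det Du=g,\qquad \int_I\abs{Du}^q\le M.
 \label{eq:assumption}
\end{equation}
Let \(F_j\) be the function obtained by averaging \(Du\) over the cubes of \(\D_j\).
For \(Q\in\D_j\) with \(j\le N\) and center \(x_Q\), let \(A_Q\) be the value of \(F_j\) on \(Q\), and put
\[
 v_Q(x)=\frac{u(x_Q+s_jx)}{s_j},\qquad
 V_Q=\frac1{\abs Q}\int_Q\abs{F_{j+1}-F_j}^2,\qquad
 Z_Q=1+\frac{(\osc_{I_{\ell_j}}v_Q)^n}{\mu_j}.
\]
The differences \(F_{j+1}-F_j\) are orthogonal in \(L^2(I)\).
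Therefore
\begin{equation}
 \sum_{j=1}^N\sum_{Q\in\D_j}\abs QV_Q\le\int_I\abs{Du}^2\le M^{2/q}.
 \label{eq:orthogonality}
\end{equation}

We call a cube \(Q\in\D_j\) \emph{good} if
\begin{enumerate}
\item[(a)] \(Q\) is not contained in \(P_R\) for any \(R\in\D_i\) with \(i<j\);
\item[(b)] \(\int_Q\abs{Du}^n\le L\abs Q\);
\item[(c)] \(V_Q\le\eps\).
\end{enumerate}
Let \(\G\) be the family of good cubes of all generations \(1\le j\le N\).

By (a), a good cube \(Q\in\D_j\) is disjoint from all earlier cubes \(P_R\), up to null sets.
So \(g_i=0\) on \(Q\) for \(i<j\).
Averaging over \(\D_{j+1}\) leaves \(g_j\) unchanged and replaces \(h_N+\sum_{i>j}g_i\) by \(h_j\).
Thus \(v_Q\) satisfies \eqref{eq:hole-hyp} with \((h,\mu,\ell)=(h_j,\mu_j,\ell_j)\).
Proposition \ref{prop:hole} and \(\mu_j/h_j=w\ge T/N\) give
\begin{equation}
 \det A_Q\ge\frac{h_j}2,\qquad
 \abs{A_Q}^2\le C\frac NT\,Z_QV_Q
 \qquad(Q\in\G\cap\D_j).
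 \label{eq:good-cube}
\end{equation}
The next two lemmas bound the sum of the \(\abs{A_Q}\) from below and the sum of the \(Z_Q\) from above.

\begin{lemma}\label{lem:lower}
We have \(\displaystyle\sum_{Q\in\G}\abs Q\abs{A_Q}\ge N/32\).
\end{lemma}

\begin{proof}
Fix a generation \(j\).
By \eqref{eq:small-cubes}, the cubes that violate (a) have total measure at most \(\beta/3\).
Since \(\int_I\abs{Du}^n\le M\), those that violate (b) have total measure at most \(M/L=\beta/3\).
Call \(j\) \emph{regular} if those that violate (c) also have total measure at most \(\beta/3\).
By \eqref{eq:orthogonality}, at most \(3M/(\beta\eps)=N_0\) generations are not regular.
For regular \(j\), the union \(U_j\) of the good cubes of \(\D_j\) satisfies \(\abs{I\setminus U_j}\le\beta\).

By \eqref{eq:N}, there is a regular \(j_0\le N/(2T)\).
Then \(h_{j_0}\ge e^{-1/2}>1/2\).
On \(U_{j_0}\), \eqref{eq:good-cube} gives \(\det F_{j_0}\ge1/4\), and hence \(\abs{F_{j_0}}\ge1/2\).
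For \(j\ge j_0\), the function \(F_{j_0}\) is obtained from \(F_j\) by averaging.
Consequently
\[
 \int_I\abs{F_j}\ge\int_I\abs{F_{j_0}}\ge\frac14\qquad(j\ge j_0).
\]
If \(j\) is also regular, H\"older's inequality and \eqref{eq:beta} yield
\[
 \int_{U_j}\abs{F_j}\ge\frac14-\beta^{1-1/q}M^{1/q}=\frac18.
\]
There are at least \(N/2-N_0\ge N/4\) such generations.
\end{proof}

\begin{lemma}\label{lem:upper}
We have \(\displaystyle\sum_{Q\in\G}\abs QZ_Q\le CN(1+M/B)^{1/p}\).
\end{lemma}

\begin{proof}
Let \(Q\in\G\cap\D_j\).
We claim that
\begin{equation}
 \Big(\frac{(\osc_{I_{\ell_j}}v_Q)^n}{\mu_j}\Big)^p
 \le\frac C{\mu_j\theta(H_j)}\int_{I_{\rho_j}}\abs{Dv_Q}^q.
 \label{eq:diameter}
\end{equation}
If \(p>1\), Morrey's inequality gives
\[
 (\osc_{I_{\ell_j}}v_Q)^q\le C\ell_j^{\,q-n}\int_{I_{\ell_j}}\abs{Dv_Q}^q,
\]
and \(\ell_j^{\,q-n}=(\mu_j/H_j)^{p-1}\).
If \(p=1\), the claim follows from \eqref{eq:osc} and \eqref{eq:annulus}.

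Combining \eqref{eq:diameter} with \eqref{eq:equal-shares} and scaling back, we obtain
\[
 \abs QZ_Q^p\le C\abs Q+C\frac NB\int_{P_Q}\abs{Du}^q.
\]
By (a), the cubes \(P_Q\) with \(Q\in\G\) are pairwise disjoint up to null sets.
Moreover \(\sum_{Q\in\G}\abs Q\le N\).
Thus
\[
 \sum_{Q\in\G}\abs QZ_Q^p\le CN\Big(1+\frac MB\Big),
\]
and H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Lemma \ref{lem:norm} gives \eqref{eq:block-norm}.
Suppose that \(u\) satisfies \eqref{eq:assumption}.
By Lemma \ref{lem:lower}, \eqref{eq:good-cube}, and the Cauchy--Schwarz inequality,
\[
 \Big(\frac N{32}\Big)^2
 \le C\frac NT\Big(\sum_{Q\in\G}\abs Q(Z_QV_Q)^{1/2}\Big)^2
 \le C\frac NT\Big(\sum_{Q\in\G}\abs QZ_Q\Big)\Big(\sum_{Q\in\G}\abs QV_Q\Big).
\]
We insert Lemma \ref{lem:upper} and \eqref{eq:orthogonality}.
The factor \(N^2\) cancels, and we are left with
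\[
 T\le C\Big(1+\frac MB\Big)^{1/p}M^{2/q},
\]
where \(C\) depends only on \(n\) and \(p\).
Taking \(C_0\) larger than this constant contradicts \eqref{eq:parameters}.
\end{proof}

\section{Completion of the proofs}
\label{sec:completion}

Proposition \ref{prop:block} provides data whose solutions have energy much larger than \(\int\Phi(g)\).
We insert small copies of these data into an arbitrary function and apply Baire's theorem.

\subsection{The category argument}

\begin{lemma}\label{lem:baire}
Let \(b\in\{0,1\}\) and \(X=\{f\in L^\Phi(\Omega):f\ge b\}\).
Suppose that there are bounded measurable functions \(G_m\ge b\) on \(I\) and numbers \(M_m\to\infty\) such that
\begin{equation}
 \frac1{M_m}\int_I\Phi(G_m)\longrightarrow0,
 \label{eq:ratio}
\end{equation}
and such that every \(u\in W^{1,q}(I;\R^n)\) with \(\det Du=G_m\) satisfies \(\int_I\abs{Du}^q>M_m\).
Then for every \(f\) in a dense \(G_\delta\) subset of \(X\), equation \eqref{eq:main} has no \(W^{1,q}_{\rm loc}\) solution in any nonempty open subset of \(\Omega\).
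\end{lemma}

\begin{proof}
Let \(Q\Subset\Omega\) be an open cube with rational vertices and sides parallel to the axes, and let \(K\) be a positive integer.
Denote by \(X_{Q,K}\) the set of all \(f\in X\) for which some \(u\in W^{1,q}(Q;\R^n)\) satisfies
\[
 \det Du=f\ \text{ in }Q,\qquad \int_Q\abs{Du}^q\le K.
\]
Every \(f\in X\) that admits a local solution belongs to one of these countably many sets.
It suffices to prove that each of them is closed and has empty interior.

Suppose that \(f_i\in X_{Q,K}\) and \(f_i\to f\) in \(X\).
Then \(f_i\to f\) in \(L^1\).
After subtracting constants, a subsequence of the corresponding solutions converges weakly in \(W^{1,q}(Q)\).
Weak continuity of the Jacobian and lower semicontinuity of the norm give \(f\in X_{Q,K}\).

Now let \(f\in X\) be arbitrary.
Let \(x_0\) be the center of \(Q\), and put \(t_m=(K/M_m)^{1/n}\).
For large \(m\), the cube \(Q_m=x_0+t_mI\) is contained in \(Q\).
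Define \(f_m\in X\) by
\[
 f_m(x)=G_m\Big(\frac{x-x_0}{t_m}\Big)\ \text{ on }Q_m,
 \qquad f_m=f\ \text{ on }\Omega\setminus Q_m.
\]
Since \(\abs{f_m-f}\le\max\{f_m,f\}\), \eqref{eq:ratio} gives
\[
 \int_\Omega\Phi(\abs{f_m-f})
 \le\frac K{M_m}\int_I\Phi(G_m)+\int_{Q_m}\Phi(f)\longrightarrow0.
\]
If \(\det Du=f_m\) in \(Q\), then \(x\mapsto u(x_0+t_mx)/t_m\) has Jacobian \(G_m\) on \(I\).
Hence
\[
 \int_{Q_m}\abs{Du}^q>t_m^nM_m=K.
\]
Thus \(f_m\notin X_{Q,K}\) while \(f_m\to f\), so \(X_{Q,K}\) has empty interior.
\end{proof}

\subsection{Data bounded away from zero}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Take \(a=0\).
Since \(q>2\), there is \(\gamma\in(0,1/2)\) with
\[
 \frac\gamma p+\frac{2(1+\gamma)}q<1.
\]
Choose
\[
 B=T=\Lambda,\qquad M=\Lambda^{1+\gamma}.
\]
Then \eqref{eq:parameters} holds for all large \(\Lambda\).
Proposition \ref{prop:block} gives a function \(g\ge e^{-T}\) with \(\int_Ig=1\) and \(\int_I\Phi(g)\le C\Lambda\).

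Set \(G=e^Tg\), so that \(G\ge1\).
If \(\det Du=G\), then \(e^{-T/n}u\) has Jacobian \(g\), and therefore
\[
 \int_I\abs{Du}^q>e^{pT}\Lambda^{1+\gamma}.
\]
If \(p>1\), then \(\Phi(G)=e^{pT}\Phi(g)\).
If \(p=1\), then \(\Phi(G)\le e^T(\Phi(g)+Tg)\).
In both cases
\[
 \int_I\Phi(G)\le Ce^{pT}\Lambda.
\]
Letting \(\Lambda\to\infty\), we obtain the hypotheses of Lemma \ref{lem:baire} with \(b=1\).
\end{proof}

\begin{remark}
The complement of each set \(X_{Q,K}\) is open and dense in \(X\), so it contains smooth functions arbitrarily close to the constant \(1\).
Thus, in the setting of Theorem \ref{thm:one}, no way of selecting local solutions obeys a \(W^{1,np}\) bound in terms of the norm of \(f\), even for smooth \(f\ge1\).
\end{remark}

\subsection{Nonnegative data}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Given \(\Lambda\ge\Lambda_0\), choose
\[
 M=\Lambda^{3/2},\qquad B=T^{-a},
\]
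where \(T\ge1\) is still free.
The right side of the second inequality in \eqref{eq:parameters} is at most \(C_0(2M)^{1/p}M^{2/q}\,T^{a/p}\).
Because \(a<p\), that inequality holds once \(T\) is sufficiently large.
Moreover \(B\log^a(e+Be^T)\le C\).
Proposition \ref{prop:block} therefore gives a positive step function \(g\) with
\[
 \int_I\Phi(g)\le C\Lambda\log^a(e+\Lambda),
\]
all of whose solutions satisfy \(\int_I\abs{Du}^q>\Lambda^{3/2}\).
Letting \(\Lambda\to\infty\), we may apply Lemma \ref{lem:baire} with \(b=0\).

It remains to prove generic positivity.
For each positive integer \(i\), consider the set of \(f\in X\) with \(\abs{\{f=0\}}\ge1/i\).
It is closed, since a convergent sequence in \(X\) has a subsequence that converges almost everywhere.
It has empty interior, since adding a small positive constant to \(f\) removes its zeros.
Deleting these countably many sets completes the proof.
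\end{proof}

\end{document}
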